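\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fM}{{\mathfrak M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\LB}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\gen}{{\rm gen}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\SheafAut}{{\mathcal A}ut}
\newcommand{\SheafIsom}{{\mathcal I}som}

\begin{document}
\title[An elementary construction of the universal marked family]
{An elementary construction of the universal family of marked irreducible holomorphic symplectic manifolds}
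\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Markman's theorem that the moduli space of marked irreducible holomorphic symplectic manifolds carries a universal family. The Kuranishi families are glued directly, by means of covering spaces and Bishop's compactness theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an {\em irreducible holomorphic symplectic manifold}: $X$ is compact, K\"ahler and simply connected, and its holomorphic $2$-forms are the multiples of a single symplectic form. Fix a lattice $\Lambda$. An isometry from $H^2(X,\ZZ)$, with its Beauville-Bogomolov-Fujiki form, onto $\Lambda$ is called a {\em marking}. A {\em marked family} over an analytic space $B$ is a smooth proper family $\pi:\X\rightarrow B$ of such manifolds with an isometry $\eta$ from $R^2\pi_*\ZZ$ onto the constant sheaf with fiber $\Lambda$. Marked manifolds have a coarse moduli space $\fM_\Lambda$, which is a non-Hausdorff complex manifold \cite[Prop. 4.3]{huybrechts-torelli}. Thus a marked family over $B$ has a {\em classifying morphism} $B\rightarrow\fM_\Lambda$.

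The automorphisms of $X$ inducing the identity on $H^2(X,\ZZ)$ form a finite group $\Aut_0(X)$ \cite[Prop. 9.1]{huybrechts-basic}. In a family $\pi:\X\rightarrow B$ these groups are the fibers of a local system $\SheafAut_0(\pi)$ acting on $\X$ \cite[Theorem 2.1]{HT}. A marked family can therefore be twisted by a torsor $\cP$ under $\SheafAut_0(\pi)$, and the twist $\X\times^{\SheafAut_0(\pi)}\cP$ is again a marked family. We call two marked families {\em equivalent} when one is isomorphic to a twist of the other. Our purpose is to give a simple proof of the following result.

\begin{thm}[{Markman \cite[Theorem 1.1]{markman}}]
\label{thm-main}
There is a marked family $(\pi:\X\rightarrow\fM_\Lambda,\eta)$ such that every marked family, over any analytic space $B$, is equivalent to the pullback of $(\pi,\eta)$ by its classifying morphism. This property determines $(\pi,\eta)$ up to isomorphism. The local system $\SheafAut_0(\pi)$ is trivial over every connected component of $\fM_\Lambda$.
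\end{thm}

The proof is completed in Section \ref{sec-gluing}. As in \cite{markman}, one gets a family over Teichm\"uller space by pulling back.

Markman passes to a moduli space of triples, over which the local families form a gerbe banded by the center of $\Aut_0(X)$. He shows that this gerbe has a \v{C}ech class, by studying the ramification of a relative Douady space along curves with the help of Fujiki's properness theorem. He then computes the \v{C}ech cohomology of the moduli space and finds that the class is detected on a twistor line, where it vanishes. Looijenga gave a second proof, in the setting of Teichm\"uller spaces \cite[Cor. 4.5 and 4.6]{looijenga}. He first constructs a family over the Teichm\"uller space of Einstein metrics, and returns to complex structures afterwards. His treatment of these spaces also rests on the relative Douady space and on Fujiki's theorem \cite[Sec. 2]{looijenga}.

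The proof below shares with both the Torelli theorems and the twistor family. It uses no auxiliary moduli space, no gerbe or obstruction class, and no Douady space. Here is an outline. Let $P:M\rightarrow\Omega$ be the period map of a component $M$ of $\fM_\Lambda$.

\begin{enumerate}
\item
Take two Kuranishi families in $M$ whose central fibers have the same period. Isomorphisms between their generic fibers have only finitely many bimeromorphic limits between the central fibers. Sending an isomorphism to the {\em nearest} limit is a locally constant equivariant map, and so the isomorphisms can be chosen continuously (Lemma \ref{lemma-section}).
\item
Hence one Kuranishi family, with set of periods $V$, can serve as a reference for all the others over $P^{-1}(V)$. Gluing maps defined through a common reference satisfy the cocycle condition automatically, and we get a family over $P^{-1}(V)$ (Lemma \ref{lemma-local}).
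\item
From then on we glue only two families at a time, so no cocycle condition arises. This gives a family over $P^{-1}(V)$ for every open cell $V\subset\Omega$ (Lemma \ref{lemma-cell}). Two cells cover $\Omega$, and a twistor family shows that their families match.
\end{enumerate}

Three ideas are taken from \cite{markman}: local systems descend to the period domain (Lemma 2.1 there), automorphisms act freely on bimeromorphic limits (the proof of Lemma 3.7 there), and one twistor family removes the last obstruction. We prove what we need of them and quote no result of \cite{markman} or \cite{looijenga}. The analysis of limits of graphs by Bishop's theorem, in Steps 1 and 2 of Lemma \ref{lemma-section}, goes back to Burns and Rapoport \cite{BR} and to Huybrechts \cite[Theorem 4.3]{huybrechts-basic}. The subdivision in Lemma \ref{lemma-cell} is the classical one used to trivialize a bundle over a cube, and families over the two halves of a sphere also occur in Looijenga's argument. What we add is the nearest limit construction and the direct gluing that it permits.

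\section{Local systems over the moduli space}
\label{sec-local-systems}

Fix a connected component $M$ of $\fM_\Lambda$, parametrizing manifolds of dimension $2n$. The lattice $\Lambda$ has signature $(3,{\rm rank}(\Lambda)-3)$. The period map is
\[
P:M\rightarrow\Omega:=\{\ell\in\PP(\Lambda_\CC) \ : \ (\ell,\ell)=0, \ (\ell,\bar{\ell})>0\},
\qquad P(X,\eta)=\eta(H^{2,0}(X)).
\]
For $V\subset\Omega$ put $M_V:=P^{-1}(V)$. A point of $\Omega$ is {\em generic} if it is orthogonal to no non-zero class in $\Lambda$, and a point of $M$ is {\em generic} if its period is. We write $S^\gen$ for the set of generic points of a subset $S$ of either space.

We usually omit markings from the notation. Isomorphisms of marked manifolds and families are required to respect them, and isomorphisms of families cover the identity of the base. Over a non-Hausdorff base, being a family is understood as a condition local on the base. A marked family over an open set $U\subset M$ is {\em tautological} if its classifying morphism is the inclusion of $U$. We use the Torelli theorems in the following form.

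\smallskip
\noindent
{\bf Local Torelli} (\cite{beauville}, \cite[Sec. 4.1 and 4.2]{huybrechts-torelli}).
The Kuranishi family of $X$ is a universal deformation of each of its fibers. Since $H^0(X,TX)=0$, an automorphism of a germ of a deformation of $X$ is determined by its restriction to $X$. A marking of $X$ identifies the base of the Kuranishi family with an open subset of $\fM_\Lambda$, over which the family is tautological, and on which the period map is an open embedding.

\smallskip
\noindent
{\bf Global Torelli} (\cite[Theorem 8.1]{huybrechts-basic}, \cite{verbitsky}, \cite[Theorem 1.3 and the sentence following it]{huybrechts-torelli}).
The map $P:M\rightarrow\Omega$ is surjective, and its fiber over a generic point is a single point.

\smallskip
A {\em local system} is a locally constant sheaf of sets. We also view it as a covering space, and a section over an arbitrary subset means a continuous section.

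\begin{lem}
\label{lemma-isom}
Two marked families $\pi:\X\rightarrow B$ and $\pi':\X'\rightarrow B$ are equivalent if and only if they have the same classifying morphism. In that case the sheaf $\SheafIsom(\X,\X')$ is a local system, whose fiber over $b$ is the non-empty set of isomorphisms $X_b\rightarrow X'_b$.
\end{lem}

\begin{proof}
Equivalent families are locally isomorphic, so their classifying morphisms agree. Conversely, suppose that these agree. Then isomorphisms $f:X_b\rightarrow X'_b$ exist for every $b$. Given $f$, both families are deformations of $X_b$, so near $b$ they are pullbacks of its Kuranishi family. The two morphisms to the Kuranishi space coincide, as that space embeds in $\fM_\Lambda$. Hence $f$ extends to a germ of an isomorphism of families, and the germ is unique. Thus $\cP:=\SheafIsom(\X,\X')$ has the stated fibers and is a torsor under the local system $\SheafAut_0(\pi)$. In particular it is a local system. Evaluation $(x,f)\mapsto f(x)$ identifies the twist of $\X$ by $\cP$ with $\X'$.
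\end{proof}

\begin{lem}
\label{lemma-descent}
Let $U\subset M$ and $V\subset\Omega$ be open.
\begin{enumerate}
\item
\label{item-extension}
If $\LB$ is a local system over $U$, every section of $\LB$ over $U^\gen$ extends uniquely to $U$.
\item
\label{item-descent}
If $\LB$ is a local system over $M_V$, then $P_*\LB$ is a local system over $V$ and $\LB\cong P^*P_*\LB$.
\item
\label{item-unique}
If $V$ is simply connected, any two tautological families over $M_V$ are isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item-extension}) Let $D\subset U$ be a coordinate ball. Its non-generic points form a countable union of proper analytic subsets, so $D^\gen$ is dense. The complex line through two points of $D^\gen$ meets $D$ in a disc with only countably many non-generic points, so $D^\gen$ is connected. As $\LB$ is trivial over $D$, a section over $D^\gen$ is constant and extends to $D$. Sections of a local system which agree on a dense set are equal. Hence these extensions are unique and agree on overlaps.

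(\ref{item-descent}) For any open $N\subset M_V$, the sets $N$ and $P^{-1}(P(N))$ have the same generic points, by Global Torelli. So the restriction map
\[
(P_*\LB)(P(N))=\LB\bigl(P^{-1}(P(N))\bigr)\longrightarrow\LB(N)
\]
is bijective, by (\ref{item-extension}). This shows that $P^*P_*\LB\rightarrow\LB$ is an isomorphism. Since $P$ is a surjective local homeomorphism, $P_*\LB$ is locally constant.

(\ref{item-unique}) The local system of isomorphisms has non-empty fibers and is pulled back from $V$, so it has a section.
\end{proof}

\section{Limits of isomorphisms}
\label{sec-limits}

We need two more standard results.

\smallskip
\noindent
{\bf Bishop's theorem} (\cite{bishop}, \cite[Sec. 15.5 and 16.1]{chirka}).
Let $Z_k$ be a sequence of compact $d$-dimensional complex submanifolds of a hermitian manifold, of bounded volume and contained in a fixed compact set. Then there is an effective analytic $d$-cycle $Z$ such that a subsequence converges to $Z$ as currents, and to the support $|Z|$ in the Hausdorff distance.

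\smallskip
\noindent
{\bf Finiteness} (\cite[Prop. 9.1]{huybrechts-basic}).
A bimeromorphic map of irreducible holomorphic symplectic manifolds is an isomorphism in codimension one. The maps on second cohomology defined by the graphs of such maps are therefore isomorphisms, compatible with composition. Only finitely many bimeromorphic self-maps of $X$ induce the identity on $H^2(X,\ZZ)$.

\smallskip
Small neighborhoods $U$, $U'$ of two points with the same period need not have a simply connected intersection. The next lemma shows that the isomorphisms between their families nevertheless have no monodromy.

\begin{lem}
\label{lemma-section}
Let $\X$ and $\X'$ be tautological families over neighborhoods $U$ and $U'$ of points $x,x'\in M$ with $P(x)=P(x')$. After shrinking $U'$ around $x'$, the set $(U')^\gen$ is contained in $U$, and $\SheafIsom(\X,\X')$ has a section over it.
\end{lem}

\begin{proof}
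Shrink $U$ and $U'$ so that $P$ maps both isomorphically onto one ball $V$ around $o:=P(x)$. Then $U^\gen=(U')^\gen$, by Global Torelli. Regard $\X$ and $\X'$ as families over $V$. We seek a section, near $o$, of the covering space
\[
I:=\{\mbox{isomorphisms } f:X_t\rightarrow X'_t \ : \ t\in V^\gen\}\longrightarrow V^\gen
\]
given by Lemma \ref{lemma-isom}. Since $V$ is simply connected, the finite group $G:=\Aut_0(X_o)$ acts on $\X$ over $V$, and $f\mapsto fg$ is a simply transitive action on each fiber of $I$. Let $G$ act on $\Y:=\X\times_V\X'$ through the first factor, and fix a $G$-invariant hermitian metric on $\Y$. The graph $\Gamma_f\subset\Y$ depends continuously on $f\in I$ in the Hausdorff distance. We use the same symbol for a form on $\X$ or $\X'$ and for its pullback to $\Y$.

\smallskip
{\em Step 1: After shrinking $V$, the graphs $\Gamma_f$ have bounded volume.}
By Ehresmann's theorem, K\"ahler forms on $X_o$ and $X'_o$ extend to closed real $2$-forms $\omega$ on $\X$ and $\omega'$ on $\X'$. The form $(\omega+\omega')^{2n}$ is positive on every complex $2n$-plane tangent to $X_o\times X'_o$. By compactness, for some $\epsilon>0$ and all $t$ near $o$, it is at least $\epsilon$ times the volume form on every complex $2n$-plane tangent to $X_t\times X'_t$. Thus
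\[
\epsilon\,\vol(\Gamma_f)\leq\int_{X_t}(\omega+f^*\omega')^{2n}.
\]
The right hand side is constant, because the classes of $\omega$ and $\omega'$ in $\Lambda_\RR$ do not depend on $t$, and $f$ respects the markings.

By Bishop's theorem, any sequence $f_k\in I$ lying over points $t_k\rightarrow o$ has a subsequence whose graphs converge to an effective $2n$-cycle on $X_o\times X'_o$. Call the cycles obtained in this way {\em limit cycles}.

\smallskip
{\em Step 2: The support of a limit cycle $Z=\sum m_iZ_i$ contains the graph of exactly one bimeromorphic map $X_o\dashrightarrow X'_o$.}
Choose symplectic forms $\sigma_t$ on $X_t$ and $\sigma'_t$ on $X'_t$, depending holomorphically on $t$ and having the same class in $\Lambda_\CC$. Let $v$ and $v'$ be smooth forms on $\X$ and $\X'$ restricting to $\sigma_t^n$ and $(\sigma'_t)^n$ on the fibers. For $f\in I$ we have $f^*\sigma'_t=\sigma_t$, so $v=v'$ on $\Gamma_f$. Passing to the limit gives
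\[
\int_Z v\wedge\bar{v}=\int_Z v'\wedge\bar{v}'=\int_Z v\wedge\bar{v}'
=\int_{X_o}v\wedge\bar{v}=\int_{X'_o}v'\wedge\bar{v}'\neq 0.
\]
Let $a_i,a'_i\geq 0$ be the degrees of the component $Z_i$ over $X_o$ and $X'_o$. The first two integrals show that $\sum m_ia_i=\sum m_ia'_i=1$. The third shows that $a_ia'_i\neq 0$ for some $i$, since $v$ vanishes on $Z_i$ when $a_i=0$, and $v'$ does when $a'_i=0$. So one component has degree one over both factors, and the others dominate neither.

\smallskip
{\em Step 3: The set $\Phi$ of all maps arising in Step 2 is finite.}
The graphs $\Gamma_\phi$, $\phi\in\Phi$, have bounded volume, by Step 1. So the integrals of any fixed smooth form over them are bounded. Their classes in $H_{4n}(X_o\times X'_o,\RR)$ are thus bounded and integral, hence finite in number. If $\Gamma_\phi$ and $\Gamma_\psi$ have the same class, then $\psi^{-1}\phi$ acts trivially on $H^2(X_o,\ZZ)$. By the finiteness result above, each class comes from finitely many maps.

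Note that $\Phi$ is non-empty and stable under $\phi\mapsto\phi g$, $g\in G$. This action is free, because $\phi$ is bimeromorphic.

\smallskip
{\em Step 4: The nearest limit.}
For $\phi\in\Phi$ define a continuous function on $I$ by
\[
d_\phi(f):=\max_{y\in\Gamma_\phi}\dist(y,\Gamma_f).
\]
If $\Gamma_{f_k}$ converges to a limit cycle $Z$, then $d_\phi(f_k)$ tends to $\max_{y\in\Gamma_\phi}\dist(y,|Z|)$. By Steps 2 and 3, this number is zero for one $\phi\in\Phi$ and positive for the finitely many others. It follows that, after shrinking $V$, for every $f\in I$ there is a {\em unique} $\phi\in\Phi$ minimizing $d_\phi(f)$. Indeed, otherwise there would be counterexamples $f_k$ over points $t_k\rightarrow o$, and a subsequence of their graphs would converge to a limit cycle.

Denote the minimizer by $\nu(f)$. The map $\nu:I\rightarrow\Phi$ is locally constant, since the finitely many functions $d_\phi$ are continuous. It is $G$-equivariant, since the invariance of the metric gives $d_{\phi g}(fg)=d_\phi(f)$. Let $\Phi_1\subset\Phi$ consist of one element from each $G$-orbit. As $G$ acts freely on $\Phi$ and simply transitively on the fibers of $I$, the open set $\nu^{-1}(\Phi_1)$ meets each fiber of $I$ exactly once. It is the required section.
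\end{proof}

\begin{lem}
\label{lemma-local}
If an open set $U\subset M$ carries a tautological family, then so does $M_{P(U)}$.
\end{lem}

\begin{proof}
Let $\X$ be the family over $U$. By Lemma \ref{lemma-section}, we can cover $M_{P(U)}$ by open subsets $U_i$ carrying tautological families $\X_i$ and sections $f_i$ of $\SheafIsom(\X,\X_i)$ over $U_i^\gen$. The composition $f_if_j^{-1}$ is a section of $\SheafIsom(\X_j,\X_i)$ over $(U_i\cap U_j)^\gen$. It extends to an isomorphism $f_{ij}$ over $U_i\cap U_j$, by Lemma \ref{lemma-descent}(\ref{item-extension}). The identity $f_{ij}f_{jk}=f_{ik}$ holds at generic points, hence everywhere, by the uniqueness in that lemma. So the $\X_i$ glue.
\end{proof}

\section{Gluing over the period domain}
\label{sec-gluing}

Call an open set $V\subset\Omega$ {\em good} if $M_V$ carries a tautological family. Open subsets of good sets are good. Every point of $\Omega$ has a good neighborhood, by Lemma \ref{lemma-local} and the surjectivity of $P$.

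\begin{lem}
\label{lemma-cell}
An open set $V\subset\Omega$ homeomorphic to $\RR^m$ is good.
\end{lem}

\begin{proof}
If two good sets have a simply connected intersection, then their union is good: the two families are isomorphic over the overlap, by Lemma \ref{lemma-descent}(\ref{item-unique}), and any isomorphism glues them.

Identify $V$ with $\RR^m$, and call a product of bounded open intervals a {\em box}. Suppose that some box is not good. Replacing a longest side by its first two thirds, and by its last two thirds, we cover the box by two boxes whose intersection is a box. One of the two is not good. Repeating this, we get boxes which are not good and whose closures shrink to a point. This is impossible, as the point has a good neighborhood.

Hence each box $V_k:=(-k,k)^m$ is good. Choose a tautological family $\X_k$ over $M_{V_k}$. By Lemma \ref{lemma-descent}(\ref{item-unique}) we may identify $\X_k$ with the restriction of $\X_{k+1}$. The union of the $\X_k$ is a tautological family over $M_V$.
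\end{proof}

Choose a point $(X,\eta)$ of $M$ and a K\"ahler class on $X$. Together with the real and imaginary parts of the symplectic form, this class spans a positive definite three dimensional subspace $W\subset\Lambda_\RR$. The conic $Q:=\Omega\cap\PP(W_\CC)$ is a $2$-sphere. The {\em twistor family} is a marked family $\T\rightarrow Q$ having $(X,\eta)$ as a fiber, whose period map is the inclusion of $Q$ in $\Omega$ (\cite[Sec. 3(F)]{HKLR}, \cite[1.13 and 1.17]{huybrechts-basic}). Its classifying morphism $s:Q\rightarrow M$ is thus a section of $P$ over $Q$.

\begin{lem}
\label{lemma-bundle}
$\Omega$ is homeomorphic to a real vector bundle $r:\Omega\rightarrow Q$ with zero section $Q$. In particular, $\Omega$ is simply connected.
\end{lem}

\begin{proof}
Taking real and imaginary parts identifies $\Omega$ with the space of oriented positive definite planes in $\Lambda_\RR=W\oplus W^\perp$, and $Q$ with the space of oriented planes in $W$. As $W^\perp$ is negative definite, the oriented positive definite planes are exactly the graphs of linear maps $A:F\rightarrow W^\perp$ of operator norm $\|A\|<1$, where $F\in Q$. The map $A\mapsto A/(1-\|A\|)$ identifies $\Omega$ with the vector bundle whose fiber over $F$ is $\Hom(F,W^\perp)$.
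\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
It suffices to treat the component $M$. Let $Q_1$ and $Q_2$ be the complements in $Q$ of two distinct points, so that each $Q_i$ is homeomorphic to $\RR^2$. The sets $V_i:=r^{-1}(Q_i)$ cover $\Omega$ and are homeomorphic to a Euclidean space. By Lemma \ref{lemma-cell} there are tautological families $\X_i$ over $M_{V_i}$. Consider the local system $\LB:=\SheafIsom(\X_1,\X_2)$ over $M_{V_1\cap V_2}$. By Lemma \ref{lemma-descent}(\ref{item-descent}), $\LB\cong P^*\overline{\LB}$ for a local system $\overline{\LB}$ over $V_1\cap V_2$.

Over $Q_i$ the families $s^*\X_i$ and $\T$ have the same classifying morphism. As $Q_i$ is simply connected, they are isomorphic, by Lemma \ref{lemma-isom}. Hence $s^*\X_1\cong s^*\X_2$ over $Q_1\cap Q_2$. In other words, $s^*\LB$ has a section. But $s^*\LB$ is the restriction of $\overline{\LB}$ to $Q_1\cap Q_2$, which is a deformation retract of $V_1\cap V_2$. So $\overline{\LB}$ has a section, and so does $\LB$. This section glues $\X_1$ and $\X_2$ to a tautological family $\pi:\X\rightarrow M$.

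Let a marked family over an analytic space $B$ have classifying morphism $\kappa:B\rightarrow M$. The classifying morphism of $\kappa^*\X$ is also $\kappa$, so the two families are equivalent, by Lemma \ref{lemma-isom}. This is the universal property.

Any marked family over $M$ with this property is tautological, as one sees by applying the property to the Kuranishi families. Since $\Omega$ is simply connected, such a family is isomorphic to $\X$, by Lemma \ref{lemma-descent}(\ref{item-unique}). Finally, $\SheafAut_0(\pi)$ is the pullback of the local system of groups $P_*\SheafAut_0(\pi)$ over $\Omega$, by Lemma \ref{lemma-descent}(\ref{item-descent}), and is therefore trivial.
\end{proof}

\end{document}
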